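\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Self-duality for exact artinian rings: The case of a commutative residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}
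\maketitle

\begin{abstract}
Azumaya proved that his exact artinian rings have a Morita duality, and conjectured in 1983 that they have a self-duality.

We determine the fields $K$ such that the conjecture holds for all exact rings which contain a field and have residue field $K$. They are precisely the fields whose space of absolute K\"ahler differentials is finite-dimensional. In characteristic zero this means finite transcendence degree over $\QQ$, and in characteristic $p$ it means that $[K:K^p]$ is finite. For these fields we construct the duality from differential forms of top degree.

The same fields form the answer if one considers only locally distributive rings, or only local exact rings with radical cube zero.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about dualities between the left and the right modules over an artinian ring which need not be finite over its centre.

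Morita \cite{Morita} and Azumaya \cite{Azumaya59} characterized the artinian rings $R$ whose finitely generated left modules are dual to the finitely generated right modules over some ring $S$. When one can take $S=R$, the ring is said to have a \emph{self-duality}. Commutative artinian rings, Artin algebras and quasi-Frobenius rings have one. General artinian rings need not, even when they have a duality \cite{Xue-examples}.

In \cite{Azumaya83} Azumaya introduced \emph{exact} rings, in which the composition factors of the regular bimodule are balanced between left and right. He showed that they have a duality and conjectured that they have a self-duality. The class contains the serial rings, the locally distributive rings and the artinian duo rings \cite{Azumaya83,CFH,Habeb}. Self-duality has been established for incidence rings over division rings \cite{Haack}, for serial rings \cite{DM,Waschbuesch}, for certain duo rings \cite{Xue-duo}, and for certain locally distributive rings \cite{Belzner,Koike}. The book \cite{Xue-book} gives an account of the problem.

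These results restrict the ideal structure of the ring. We show that, when the residue field is commutative, what decides the matter is a property of that field. Say that $R$ \emph{has residue field $K$} if $R$ modulo its radical is a finite product of copies of $K$, and let $\Omega_K$ be the space of K\"ahler differentials of $K$ over its prime field.

\begin{theorem}[Theorem \ref{thm:main}]
Let $K$ be a field with prime field $k$. The following statements are equivalent:
\begin{enumerate}
\item $\dim_K\Omega_K<\infty$;
\item every exact artinian $k$-algebra with residue field $K$ has a self-duality;
\item every local exact artinian $k$-algebra with residue field $K$ and radical cube zero has a self-duality;
\item every locally distributive artinian $k$-algebra with residue field $K$ has a self-duality.
\end{enumerate}
\end{theorem}

The algebras here are not assumed to be finite-dimensional over any field, nor to contain a copy of $K$. In characteristic zero, every artinian ring with residue field $K$ is a $k$-algebra. So the conjecture holds, with no condition on the quiver or on the Loewy length, when $K$ is $\overline{\QQ}$, a number field, or a function field over one of these. It fails when $K$ is $\mathbb R$, $\mathbb C$ or $\QQ_p$. We do not treat noncommutative residue division rings, or rings with $pR\neq0$ and residue characteristic $p$.

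Most of the work lies in the implication (1)$\Rightarrow$(2), which we prove in the following form.

\begin{proposition}[Proposition \ref{prop:duality}]
Suppose that $d=\dim_K\Omega_K$ is finite, and let $R$ be an exact artinian $k$-algebra with residue field $K$. Then the bimodule $\Omega^d_K\otimes_{\DD}\cD_R$ defines a self-duality of $R$.
\end{proposition}

In this formula $\DD$ is the ring generated by the differential operators and the automorphisms of $K$, and $\cD_R$ is a space of representative functions $R\to K$, a variant of Sweedler's finite dual \cite{Sweedler}. Recovering duals from differential operators and top forms is a familiar idea in commutative algebra, see \cite{Saito,Yekutieli}. The closest noncommutative result known to us is the construction of dualizing complexes over differential algebras of finite type by Yekutieli and Zhang \cite{YZ}. Our rings are not assumed to be of finite type in any sense, and their radical may twist $K$ by automorphisms of infinite order.

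When $\Omega_K$ is infinite-dimensional there are no top forms. We then construct three derivations of $K$ to which no divergence can be assigned consistently. An obstruction of the same kind, for a Lie--Rinehart algebra over a commutative ring, was used by Kr\"ahmer and Rovi \cite{KR} to rule out an antipode. We turn it into a difference between left and right modules.

\begin{proposition}[Propositions \ref{prop:local} and \ref{prop:distributive}]
Suppose that $\Omega_K$ is infinite-dimensional. There are a local exact ring with radical cube zero and a locally distributive ring, both with residue field $K$, each of which has a faithful left module shorter than or equal in length to any faithful right module, and no faithful right module of that same length.
\end{proposition}

Section \ref{sec:exact} collects the definitions and two criteria for self-duality. Section \ref{sec:operators} deals with bimodules and differential operators over a field with finitely many differentials, and Section \ref{sec:duality} constructs the duality. Section \ref{sec:derivations} produces the three derivations. In Section \ref{sec:examples} we build the two rings from them and prove the main theorem.

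\section{Exact rings and self-duality}\label{sec:exact}

We fix terminology and record the two elementary facts through which self-duality will be proved or disproved. Throughout, artinian means left and right artinian, $J$ is the radical of $R$, and $K$ is a field with prime field $k$. Unadorned tensor products are over $k$.

\subsection{Self-duality}

\begin{definition}
Let $R$ be artinian and let $E$ be an $R$-bimodule. Write $(-)^*=\Hom_R(-,E)$, on left and on right modules. We say that $E$ \emph{defines a self-duality} if, for every finitely generated left or right module $M$, the module $M^*$ is finitely generated and the evaluation map $M\to M^{**}$ is bijective.
\end{definition}

By \cite{Morita}, such an $E$ exists if and only if the categories of finitely generated left and right modules are dual.

\begin{lemma}\label{lem:criterion}
If both functors $(-)^*$ are exact on finitely generated modules and send simple modules to simple modules, then $E$ defines a self-duality.
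\end{lemma}

\begin{proof}
Both functors preserve length. If $S$ is simple, then $S^*\neq0$, so $S\to S^{**}$ is a non-zero map between simple modules. The general case follows by induction on the length and the five lemma.
\end{proof}

\begin{lemma}\label{lem:faithful}
If $R$ has a self-duality and a faithful left module $L$ of finite length, then it has a faithful right module of the same length.
\end{lemma}

\begin{proof}
Since $R$ is artinian, it embeds in some $L^s$. Hence $(L^*)^s$ maps onto $R^*=E$. The right module $E$ is faithful because $R_R$ is reflexive. So $L^*$ is faithful, and a duality preserves length.
\end{proof}

\subsection{Exact and locally distributive rings}

\begin{definition}\cite{Azumaya83}
An artinian ring $R$ is \emph{exact} if it has a composition series of two-sided ideals such that, for each factor $B$, every endomorphism of the left module $B$ is right multiplication by an element of $R$. It is \emph{locally distributive} if each indecomposable projective left or right module has a distributive lattice of submodules.
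\end{definition}

\begin{lemma}\label{lem:exact}
An artinian ring $R$ with residue field $K$ is exact if and only if every composition factor of the bimodule $R$ is simple both as a left and as a right module. This is the case if $R$ is locally distributive.
\end{lemma}

\begin{proof}
Write $R/J=K_1\times\dots\times K_n$, and lift its primitive idempotents to $e_1,\dots,e_n$. A composition factor $B$ is a $K_i$-$K_j$-bimodule for some $i,j$. If its left dimension is $r$, its ring of left endomorphisms is a ring of $r\times r$ matrices over $K$. The right multiplications form a field. They exhaust this ring if and only if $r=1$ and the right dimension is $1$.

Moreover $B$ is a subquotient of $Re_j$ on the left and of $e_iR$ on the right. A module with a distributive lattice of submodules has no subquotient $S\oplus S$ with $S$ simple. This gives the last claim.
\end{proof}

\section{Differential operators over a field}\label{sec:operators}

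In this section and the next we assume that $d=\dim_K\Omega_K$ is finite. Thus $K$ has transcendence degree $d$ if $k=\QQ$, and $[K:K^p]=p^d$ if $k=\mathbb F_p$ \cite[\S26]{Matsumura}. We prove a lemma of Artin--Rees type for the ring $K\otimes K$, which need not be noetherian. Then we describe a ring of operators on $K$ and its action on top forms.

\subsection{Admissible bimodules}

Let $R$ be an artinian $k$-algebra with residue field $K$. We allow $R=K$. A $K$-$R$-bimodule is the same thing as a right module over $K\otimes R$.

\begin{definition}
A \emph{line} is a $K$-$R$-bimodule which is simple on each side. A $K$-$R$-bimodule is \emph{admissible} if it has a finite filtration whose factors are lines.
\end{definition}

A line is a copy of $K$ on which $R$ acts through a surjective homomorphism $R\to K$. Admissible bimodules are closed under submodules, quotients and extensions. Right exactness of the tensor product, together with Lemma \ref{lem:exact}, gives the following.

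\begin{lemma}\label{lem:tensor}
Let $X$ be an admissible $K$-$R$-bimodule.
\begin{enumerate}
\item If $X'$ is an admissible $K$-$K$-bimodule, then $X'\otimes_KX$ is admissible.
\item If $R$ is exact and $I$ is an ideal, then $X\otimes_RI$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By d\'evissage it suffices to tensor a line with a bimodule which is simple on each side. The result is zero or a line.
\end{proof}

\subsection{An Artin--Rees lemma}

Put $A=K\otimes K$. For $\sigma\in\Aut K$ let $\mm_\sigma$ be the kernel of the map $\lambda\otimes\mu\mapsto\lambda\sigma(\mu)$, and put $\mm=\mm_{\mathrm{id}}$. The admissible $A$-modules are the modules of finite length supported at the maximal ideals $\mm_\sigma$.

\begin{lemma}\label{lem:tower}
There is a tower $\dots\to Q_2\to Q_1$ of quotient rings of $A$ with the following properties.
\begin{enumerate}
\item Each $Q_n$ has finite length and is supported at $\mm$. Every module of finite length supported at $\mm$ is a $Q_n$-module for large $n$.
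\item The spaces $\Tor_i^A(A/\mm,Q_n)$ are finite-dimensional over $K$, and for $i>0$ the transition maps between them are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $k=\QQ$. Choose a transcendence basis $x_1,\dots,x_d$ and put $y_i=1\otimes x_i-x_i\otimes1$. The ring $A$ is flat over $P=K\otimes\QQ[x]=K[y]$. The quotient $A/(y)=K\otimes_{\QQ(x)}K$ is a filtered union of finite products of fields, so its localizations at primes are fields. Hence the $y_i$ generate $\mm A_\mm$. Put
\[
Q_n=A_\mm/(y_1^n,\dots,y_d^n).
\]
This ring has finite length, so it is a quotient of $A$, and (1) holds. By flatness,
\[
\Tor_i^A(A/\mm,Q_n)=\Tor_i^P\big(K,P/(y_1^n,\dots,y_d^n)\big).
\]
The Koszul complex identifies this space with $\bigwedge^iK^d$. The transition map multiplies each basis vector by a product of $i$ of the $y_j$, which act as zero on $K$.

Suppose now that $k=\mathbb F_p$. Put $q=p^n$ and $Q_n=K\otimes_{K^q}K$. This is the quotient of $A$ by the $q$-th powers of the generators $1\otimes\lambda-\lambda\otimes1$ of $\mm$, and it is finite-dimensional over $K$. So (1) holds. Since $A$ is free over $K^q\otimes K^q$,
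\[
\Tor_i^A(A/\mm,Q_n)=\Tor_i^{K^q\otimes K^q}(K,K^q)=K\otimes_{K^q}\Omega^i_{K^q}.
\]
The second equality is the Hochschild--Kostant--Rosenberg isomorphism between Hochschild homology and differential forms \cite[Theorem 3.4.4]{Loday}. It applies because $K^q$ is a filtered union of smooth $\mathbb F_p$-algebras. The transition map is induced by the inclusion $K^{pq}\subseteq K^q$, which kills the forms of positive degree.
\end{proof}

\begin{lemma}\label{lem:AR}
Let $0\to T\to Z\to A^r\to F\to0$ be an exact sequence of $A$-modules with $T$ and $F$ admissible. Then $Z$ has an admissible quotient into which $T$ injects.
\end{lemma}

\begin{proof}
The module $T$ is the direct sum of finitely many components $T_{\mm_\sigma}$. It suffices to find, for each of them, a map from $Z$ to an admissible module supported at $\mm_\sigma$ which is injective on that component. After twisting by the automorphism $1\otimes\sigma$ of $A$, we may assume that $\mm_\sigma=\mm$.

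For $\tau\neq\mathrm{id}$ we have $\Tor_i^A(A/\mm_\tau,Q_n)=0$, as the supports are disjoint. By Lemma \ref{lem:tower} and induction on the length of $F$, each $\Tor_i^A(F,Q_n)$ is admissible. Likewise, for $i>0$ and any $n$, the map $\Tor_i^A(F,Q_{n'})\to\Tor_i^A(F,Q_n)$ is zero for large $n'$. With $Z'=Z/T$, there are exact sequences
\begin{gather*}
\Tor_2^A(F,Q_n)\xrightarrow{\ c_n\ }T\otimes_AQ_n\to Z\otimes_AQ_n\to Z'\otimes_AQ_n\to0,\\
0\to\Tor_1^A(F,Q_n)\to Z'\otimes_AQ_n\to Q_n^r.
\end{gather*}
They show that $Z\otimes_AQ_n$ is admissible. For large $n$ we have $T\otimes_AQ_n=T_\mm$, with identity transition maps. As the $c_n$ commute with the transition maps, $c_{n'}=0$ for large $n'$. Then $T_\mm$ injects into $Z\otimes_AQ_{n'}$.
\end{proof}

\subsection{The ring $\DD$ and top forms}

Let $\DD$ be the sum of the admissible sub-bimodules of $\End_k(K)$. Let $\Diff(K)\subseteq\End_k(K)$ be the ring of differential operators, that is, of operators killed by a power of $\mm$. Put $\omega=\Omega_K^d$, a one-dimensional $K$-vector space.

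\begin{lemma}\label{lem:omega}
We have $\DD=\bigoplus_{\sigma\in\Aut K}\Diff(K)\sigma$. This is a subring of $\End_k(K)$, and the action of $K$ on $\omega$ extends to a right action of $\DD$.
\end{lemma}

\begin{proof}
Each $A/\mm^n$ has finite length, since $\mm/\mm^2=\Omega_K$ is finite-dimensional. An operator $\varphi$ is killed by a power of $\mm_\sigma$ if and only if $\varphi\sigma^{-1}\in\Diff(K)$. This gives the decomposition. Automorphisms normalize $\Diff(K)$, so $\DD$ is the skew group ring of $\Aut K$ over $\Diff(K)$. It remains to give a right action of $\Diff(K)$ on $\omega$ which is natural with respect to automorphisms of $K$. We can then put $w\cdot\sigma=\sigma^{-1}(w)$.

If $k=\QQ$, then $\Diff(K)$ has the monomials in the $\partial/\partial x_i$ as a $K$-basis. Put
\[
(f\,dx_1\cdots dx_d)\cdot P=P^t(f)\,dx_1\cdots dx_d,
\]
where $P^t$ is the formal adjoint of $P$. Under this action a derivation acts as minus its Lie derivative. Since $K$ and the derivations generate $\Diff(K)$, the action does not depend on the $x_i$, and it is natural.

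If $k=\mathbb F_p$, then $\Diff(K)$ is the union of the rings $\End_{K^q}(K)$, $q=p^n$. We use the Cartier operator $C:\omega\to\omega$. It is natural, additive and surjective, and $C(\lambda^pw)=\lambda C(w)$; see \cite[Theorem 7.2]{Katz}, and pass to filtered unions. Consider the space of additive maps $\xi:K\to\omega$ with $\xi(\mu^q\lambda)=\mu\,\xi(\lambda)$. It is one-dimensional over $K$ acting by precomposition. Hence $w\mapsto(\lambda\mapsto C^n(\lambda w))$ identifies $\omega$ with it. Precomposition now defines a right action of $\End_{K^q}(K)$, characterized by
\[
C^n\big(\lambda\,(w\cdot P)\big)=C^n\big(P(\lambda)\,w\big)\qquad\text{for all }\lambda\in K.
\]
Applying $C$ to this identity shows that the actions for different $n$ agree. They are natural because $C$ is.
\end{proof}

\section{Construction of the duality}\label{sec:duality}

Let $R$ be an exact artinian $k$-algebra with $R/J=K_1\times\dots\times K_n$ and $K_j\cong K$. We attach a free $\DD$-module to each $R$-module of finite length, and obtain the dual by tensoring with $\omega$. The key step is Proposition \ref{prop:exactness}, which replaces the choice of a coefficient field in $R$.

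\subsection{Admissible functions}

For a finitely generated left $R$-module $M$, make $\Hom_k(M,K)$ a $K$-$R$-bimodule by $(\lambda\varphi a)(m)=\lambda\varphi(am)$.

\begin{definition}
We let $\cD(M)$ be the set of $\varphi\in\Hom_k(M,K)$ such that $K\varphi R$ is admissible. For a right module $N$ we define $\cD(N)$ in the same way over $R^{\mathrm{op}}$, using the action $(a\varphi)(m)=\varphi(ma)$.
\end{definition}

Thus $\cD$ is a contravariant left exact functor. If $\psi\in\DD$ and $\varphi\in\cD(M)$, then $\psi\circ\varphi$ lies in the image of $K\psi K\otimes_KK\varphi R$ under composition. By Lemma \ref{lem:tensor} it belongs to $\cD(M)$. Hence $\cD(M)$ is a $\DD$-$R$-bimodule.

For the simple module $K_j$ and a field isomorphism $\iota:K_j\to K$, the definition gives
\begin{equation}\label{eq:simple}
\cD(K_j)=\DD\circ\iota .
\end{equation}
This is a free $\DD$-module of rank one, on which $a\in R$ acts as right multiplication by $\iota(\bar a)\in K\subseteq\DD$.

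\begin{lemma}\label{lem:symmetry}
The subspaces $\cD({}_RR)$ and $\cD(R_R)$ of $\Hom_k(R,K)$ coincide.
\end{lemma}

\begin{proof}
Let $\varphi\in\cD({}_RR)$ and $X=K\varphi R$. The dual $X^\vee=\Hom_K(X,K)$ is a left $R$-module, and it is admissible as a $K$-$R^{\mathrm{op}}$-bimodule. The map
\[
X^\vee\to\Hom_k(R,K),\qquad \xi\mapsto\big(x\mapsto\xi(\varphi x)\big),
\]
is $K$-linear and commutes with the left actions of $R$. It sends evaluation at $1$ to $\varphi$. So $\varphi\in\cD(R_R)$. The other inclusion is symmetric.
\end{proof}

We denote this space by $\cD_R$. It is an $R$-bimodule through $(a\varphi b)(x)=\varphi(bxa)$, and both actions commute with that of $\DD$.

\subsection{Extending admissible functions}

\begin{proposition}\label{prop:exactness}
The functor $\cD$ is exact on finitely generated modules.
\end{proposition}

\begin{proof}
We must extend a given $\varphi\in\cD(M')$ to an element of $\cD(M)$ whenever $M'\subseteq M$. By induction we may assume that $M/M'\cong K_j$. Put
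\[
\Lambda=K\otimes R,\qquad F=K\varphi R,\qquad Y=\Hom_k(K_j,K),
\]
and let $X\subseteq\Hom_k(M,K)$ be the preimage of $F$. There is an exact sequence of right $\Lambda$-modules
\[
0\to Y\to X\to F\to0 .
\]
It suffices to find an admissible submodule of $X$ which maps onto $F$.

Identify $K\otimes K_j$ with $A$. Then $\Lambda$ acts on $Y$ through $A$, and $Y=\Hom_K(A,K)$ is an injective $A$-module. Choose a surjection $\Lambda^r\to F$ with kernel $U$, and lift it to $g:\Lambda^r\to X$. The restriction of $g$ to $U$ takes values in $Y$, so it factors through a map $f:Z\to Y$, where $Z=U\otimes_RK_j$.

As $\Lambda$ is free over $R$, we have an exact sequence of $A$-modules
\[
0\to T\to Z\to A^r\to F\otimes_RK_j\to0,\qquad T=\Tor_1^R(F,K_j).
\]
The module $F\otimes_RK_j$ is a quotient of $F$. The module $T$ is contained in $F\otimes_R\pp$, where $\pp=\ker(R\to K_j)$. So both are admissible, the latter by Lemma \ref{lem:tensor}. By Lemma \ref{lem:AR}, $T$ injects into an admissible quotient $Z_1$ of $Z$.

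Since $Y$ is injective, $f|_T$ extends to $Z_1$. Let $h:Z\to Z_1\to Y$ be the resulting map; its image is admissible. The difference $f-h$ vanishes on $T$, so it is defined on $Z/T\subseteq A^r$. By injectivity again, it extends to $A^r$. Let $g':\Lambda^r\to A^r\to Y\subseteq X$ be the composite.

Now $g-g'$ still lifts the surjection $\Lambda^r\to F$, and on $U$ it is given by $h$. Its image is therefore an extension of $F$ by $h(Z)$, which is admissible.
\end{proof}

\subsection{The dualizing bimodule}

\begin{proposition}\label{prop:duality}
The bimodule $E=\omega\otimes_\DD\cD_R$ defines a self-duality of $R$.
\end{proposition}

\begin{proof}
For a finitely generated left module $M$, put $D(M)=\omega\otimes_\DD\cD(M)$. This is a right $R$-module. By Proposition \ref{prop:exactness} and \eqref{eq:simple}, every $\cD(M)$ is free over $\DD$, so $\cD$ sends short exact sequences to sequences which split over $\DD$. Hence $D$ is exact. By \eqref{eq:simple}, $D(K_j)$ is $\omega$ with $R$ acting through $\iota$, so it is simple.

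We have $D(R)=E$, and the left action of $R$ on $E$ is the one induced by the right multiplications of $R$. An element $m\in M$ defines a map $R\to M$, hence a map $D(M)\to E$. Together these give a natural homomorphism of right modules
\[
D(M)\to\Hom_R(M,E).
\]
It is bijective for $M=R$, and both sides are left exact, so it is always bijective. Thus $\Hom_R(-,E)$ is exact on finitely generated left modules and sends simple modules to simple modules.

The ring $R^{\mathrm{op}}$ is exact as well. By Lemma \ref{lem:symmetry}, the same construction applied to right modules produces the same bimodule $E$. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

\begin{remark}
The construction is compatible with all factor rings. For an ideal $I$, the left and the right annihilator of $I$ in $E$ both equal $\omega\otimes_\DD\cD_{R/I}$, which is the dualizing bimodule of $R/I$.
\end{remark}

\section{Derivations with no divergence}\label{sec:derivations}

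From now on $\Omega_K$ is infinite-dimensional. We construct three derivations of $K$ for which a certain linear system has no solution. The system expresses that they act on the right on a one-dimensional vector space. The proof borrows the exactness argument for the variational complex, compare \cite[\S5.4]{Olver}.

\begin{lemma}\label{lem:system}
There are derivations $\partial,\partial',\delta$ of $K$ and an element $u\in K$ with
\begin{equation}\label{eq:brackets}
[\partial,\partial']=0,\qquad[\partial,\delta]=u\delta,\qquad\delta(u)=1,
\end{equation}
such that no $f,f',g\in K$ satisfy
\begin{equation}\label{eq:system}
\partial f'=\partial'f,\qquad \partial g-ug-\delta f=1 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\mathcal B\subseteq K$ such that the $dx$, $x\in\mathcal B$, form a basis of $\Omega_K$. A derivation may be prescribed freely on $\mathcal B$, and is determined by its values there. As $\mathcal B$ is infinite, we can list its elements without repetition as $x_{i,m,n}$, with $i$ in some set and $m,n\geq0$. Fix an index $i_0$ and put
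\[
u=x_{i_0,0,0},\qquad\partial x_{i,m,n}=x_{i,m+1,n},\qquad\partial'x_{i,m,n}=x_{i,m,n+1}.
\]
Let $\delta(u)=1$, let $\delta$ vanish on the other $x_{i,0,n}$, and define recursively
\[
\delta(x_{i,m+1,n})=\partial\delta(x_{i,m,n})-u\,\delta(x_{i,m,n}).
\]
The relations \eqref{eq:brackets} hold on $\mathcal B$, hence on $K$.

Let $\ell$ and $\ell'$ be the Lie derivatives along $\partial$ and $\partial'$. They commute with each other and with $d$. We need two facts about them.

First, $\Omega_K$ is a free module over the polynomial ring $k[\ell,\ell']$. Indeed, for $c\in K$, the form $\ell^m\ell'^n(c\,dx_{i,0,0})$ equals $c\,dx_{i,m,n}$ plus multiples of forms $dx_{i,m',n'}$ with $m'+n'<m+n$. So $\Omega_K=k[\ell,\ell']\otimes\bigoplus_iK\,dx_{i,0,0}$.

Second, order $\mathcal B$ by the index $m$, and for equal $m$ by a fixed total order on the pairs $(i,n)$. Then $\partial$ is strictly increasing on $\mathcal B$, and $x<\partial x$. This implies:
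\begin{itemize}
\item[$(*)$] If $\xi$ is a non-zero form of positive degree and $x$ is the largest element such that $dx$ occurs in $\xi$, then $d(\partial x)$ occurs in $\ell\xi$. In particular $\ell\xi\neq0$.
\end{itemize}

Suppose that $f,f',g$ satisfy \eqref{eq:system}. Then $\ell(df')=\ell'(df)$. By freeness there is $\theta\in\Omega_K$ with $df=\ell\theta$. We get $\ell(d\theta)=0$, so $d\theta=0$ by $(*)$. Cartan's formula now gives $df=\ell\theta=d(\theta(\partial))$. Hence every derivation takes the same value on $f$ and on $\theta(\partial)$. Since $\theta$ is closed,
\[
\delta f=\delta(\theta(\partial))=\partial(\theta(\delta))-\theta([\partial,\delta])=\partial(\theta(\delta))-u\,\theta(\delta).
\]
Therefore $h=g-\theta(\delta)$ satisfies $\partial h-uh=1$, and
\[
\ell(dh)=u\,dh+h\,du .
\]
Suppose that $dh\neq0$, and let $x$ be as in $(*)$ for $\xi=dh$. Then $d(\partial x)$ occurs on the left. It does not occur on the right, because $\partial x>x$ and $\partial x\neq u$. So $dh=0$. Then $h\,du=0$ and $h=0$, contradicting $\partial h-uh=1$.
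\end{proof}

\section{Rings without self-duality}\label{sec:examples}

We keep the derivations of Lemma \ref{lem:system}. Both rings below are defined as rings of operators, so each comes with a short faithful left module. In each case, a faithful right module of the same length would solve \eqref{eq:system}.

\subsection{A local ring}

Inside $\End_k(K)$, let $V=K+K\partial+K\partial'+K\delta$, and let $W$ be the additive span of the products of two elements of $V$. Put
\[
R=K\oplus Vt\oplus Wt^2\ \subseteq\ \End_k(K)[t]/(t^3).
\]
The spaces $V$ and $W$ are $K$-bimodules of finite left dimension. Filtering them by the order of differential operators gives factors on which the two actions of $K$ agree. Hence $R$ is a local artinian ring with residue field $K$ and $J^3=0$. It is exact by Lemma \ref{lem:exact}.

\begin{proposition}\label{prop:local}
The ring $R$ has a faithful left module of length $3$, and no faithful right module of length at most $3$.
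\end{proposition}

\begin{proof}
The left module $K[t]/(t^3)$ is faithful and has length $3$.

Let $N$ be a faithful right module of length at most $3$. The element $t$ is central in $R$ and $Nt^2\neq0$. So the spaces $N_i=NJ^i/NJ^{i+1}$, $i=0,1,2$, are one-dimensional, and $t$ induces $K$-linear isomorphisms $N_0\to N_1\to N_2$. We use them, and a basis of $N_0$, to identify all three spaces with $K$.

For $P\in V$, right multiplication by $Pt$ induces maps $N_0\to N_1$ and $N_1\to N_2$. As $t$ is central, both are given by the same additive map $\rho(P):K\to K$. Let $P$ be one of the three derivations. Applying the relation $(Pt)\lambda=\lambda(Pt)+P(\lambda)t$ to $1\in N_0$ gives
\[
\rho(P)(\lambda)=\rho(P)(1)\lambda-P(\lambda).
\]
So there are $f,f',g\in K$ with
\[
\rho(\partial)=-(\partial+f),\qquad\rho(\partial')=-(\partial'+f'),\qquad\rho(\delta)=-(\delta+g).
\]
Since $\partial t$ and $\partial't$ commute in $R$, so do $\rho(\partial)$ and $\rho(\partial')$. This says that $\partial f'=\partial'f$. The relation $(\partial t)(\delta t)-(\delta t)(\partial t)=u(\delta t)t$, acting on the right, gives $[\rho(\delta),\rho(\partial)]=\rho(\delta)\circ u$. Explicitly,
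\[
-u\delta+\delta f-\partial g=-u\delta-1-ug .
\]
Thus \eqref{eq:system} holds, which is impossible.
\end{proof}

\subsection{A locally distributive ring}

Our second ring is the ring of a diagram of commutative rings, in the sense of Gerstenhaber and Schack \cite{GS}.

Put $C_r=K[\eps]/(\eps^r)$. A derivation $P$ defines a ring homomorphism $K\to C_2$, $\lambda\mapsto\lambda+\eps P(\lambda)$. It lifts to $C_3$, because a field is formally smooth over its prime field \cite[Theorem 26.9]{Matsumura}. Fix such lifts for the three derivations. Define automorphisms $\alpha_1,\beta_1,\alpha_2,\beta_2$ of $C_3$ as follows. On $K$ they are the lifts of $\partial,\partial',\partial,\delta$ respectively, and
\[
\alpha_1(\eps)=\beta_1(\eps)=\beta_2(\eps)=\eps,\qquad\alpha_2(\eps)=\eps-u\eps^2 .
\]
For $\lambda\in K$, expanding modulo $\eps^3$ gives
\begin{align*}
(\alpha_1\beta_1-\beta_1\alpha_1)(\lambda)&=\eps^2[\partial,\partial'](\lambda)=0,\\
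(\alpha_2\beta_2-\beta_2\alpha_2)(\lambda)&=\eps^2([\partial,\delta]-u\delta)(\lambda)=0 .
\end{align*}
The composites also agree on $\eps$, so $\alpha_s$ commutes with $\beta_s$ for $s=1,2$. Moreover $\alpha_1$ and $\alpha_2$ induce the same automorphism $\alpha_0$ of $C_2$.

Let $S$ be the poset with two minimal and two maximal elements whose Hasse diagram is a $4$-cycle. Fix a minimal element $o$, and mark one edge of the cycle. Let $\Gamma$ consist of two disjoint copies $S_1,S_2$ of $S$ and one more element $z$, which is covered by the copies $o_1$ and $o_2$ of $o$. Let $\mathcal P$ be the poset $S\times\Gamma$ with a least element $0$ adjoined.

We define rings $F(i)$ for $i\in\mathcal P$, and surjections $F_{ij}:F(j)\to F(i)$ for $i\leq j$. Put $F(0)=K$. Put $F(i)=C_2$ on $S\times\{z\}$, and $F(i)=C_3$ elsewhere. Let $F_{0j}$ be the residue map. On the edges of the Hasse diagram of $S\times\Gamma$ we place the following maps.
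\begin{itemize}
\item The marked edge of $S\times\{\gamma\}$ carries $\alpha_s$ if $\gamma\in S_s$, and $\alpha_0$ if $\gamma=z$.
\item The marked edge of each copy of $S_s$ carries $\beta_s$.
\item The edges between $C_3$ and $C_2$ carry the projection.
\item All other edges carry the identity.
\end{itemize}
In $S$ and in $\Gamma$, two comparable elements are joined by a unique saturated chain. Every square formed by an edge of $S$ and an edge of $\Gamma$ commutes, by the previous paragraph, and all the maps commute with the residue maps. So we obtain maps $F_{ij}$ with $F_{ij}F_{jl}=F_{il}$.

Let $R'$ be the ring of operators on $L=\bigoplus_iF(i)$ spanned by the maps $\lambda F_{ij}$, with $i\leq j$ and $\lambda\in F(i)$. Write $e_i=F_{ii}$. Then $R'$ is an artinian $k$-algebra with residue field $K$, and $e_iR'e_i=F(i)$. For $i\leq j$, the bimodule $e_iR'e_j\cong F(i)$ is uniserial on both sides. The lattice of submodules of $R'e_j$ embeds in a product of chains through $X\mapsto(e_iX)_i$, and similarly on the right. So $R'$ is locally distributive.

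\begin{proposition}\label{prop:distributive}
The left $R'$-module $L$ is faithful, and every faithful right $R'$-module is strictly longer than $L$.
\end{proposition}

\begin{proof}
The first claim holds by construction. Let $N$ be a faithful right module which is not longer than $L$. Each $Ne_i$ is a faithful $F(i)$-module, so it contains a copy of $F(i)$. Comparing lengths, $Ne_i$ is free of rank one.

For $i\leq j$, right multiplication by $F_{ij}$ is a map $\mu_{ij}:Ne_i\to Ne_j$ with
\[
\mu_{ij}(nF_{ij}(\lambda))=\mu_{ij}(n)\lambda\qquad(\lambda\in F(j)).
\]
Its kernel is an $F(i)$-submodule. If the kernel were non-zero, then $cF_{ij}$ would annihilate $N$, where $c$ generates the socle of $F(i)$. So $\mu_{ij}$ is injective. When $F(i)=F(j)$ it is bijective, with $F_{ij}$-semilinear inverse.

Put $N_0=Ne_{(o,z)}$, and $N_s=Ne_{(o,o_s)}$ for $s=1,2$. Compose the bijections $\mu_{ij}^{\pm1}$ around a cycle, in the direction which goes down the marked edge. The cycle $S\times\{o_s\}$ gives an $\alpha_s$-semilinear bijection $A_s$ of $N_s$, and the cycle $\{o\}\times S_s$ gives a $\beta_s$-semilinear bijection $B_s$. The cycle $S\times\{z\}$ gives a bijection $A_0$ of $N_0$. Since $\mu_{jl}\mu_{ij}=\mu_{il}$, we have the following.
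\begin{itemize}
\item $A_s$ and $B_s$ commute, as all squares of the torus $S\times S_s$ commute.
\item The embedding $N_0\to N_s$ has image $\eps N_s$ and intertwines $A_0$ with $A_s$.
\item $A_s$ and $B_s$ fix the image of $Ne_0$, which is $\eps^2N_s$, pointwise.
\end{itemize}

Choose a generator $n_0$ of $N_0$, and generators $n_s$ of $N_s$ such that $\eps n_s$ is the image of $n_0$. By the third point there are $f,f',\tilde f,g\in K$ such that, modulo $\eps^2$,
\begin{alignat*}{2}
A_1n_1&\equiv(1+f\eps)n_1,\qquad& B_1n_1&\equiv(1+f'\eps)n_1,\\
A_2n_2&\equiv(1+\tilde f\eps)n_2,& B_2n_2&\equiv(1+g\eps)n_2.
\end{alignat*}
Then $A_1(\eps n_1)=(1+f\eps)\eps n_1$ and $A_2(\eps n_2)=(1+(\tilde f-u)\eps)\eps n_2$. By the second point, $\tilde f=f+u$.

Finally, compare the coefficients of $\eps^2$ in $A_sB_sn_s=B_sA_sn_s$. The second order coefficients of $A_sn_s$ and $B_sn_s$ occur on both sides and cancel. For $s=1$ we are left with $\partial f'=\partial'f$. For $s=2$ we are left with
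\[
\partial g-ug=\delta\tilde f=\delta f+1 .
\]
This is the system \eqref{eq:system}, a contradiction.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For a field $K$ with prime field $k$, the following statements are equivalent:
\begin{enumerate}
\item $\dim_K\Omega_K<\infty$;
\item every exact artinian $k$-algebra with residue field $K$ has a self-duality;
\item every local exact artinian $k$-algebra with residue field $K$ and $J^3=0$ has a self-duality;
\item every locally distributive artinian $k$-algebra with residue field $K$ has a self-duality.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:duality} gives (1)$\Rightarrow$(2). Clearly (2) implies (3), and it implies (4) by Lemma \ref{lem:exact}. If (1) fails, then Lemma \ref{lem:faithful} and Propositions \ref{prop:local} and \ref{prop:distributive} show that (3) and (4) fail.
\end{proof}

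\end{document}
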